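\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb{Q}}
\newcommand\bS{\mathbb{S}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cV{\mathcal{V}}
\newcommand\sA{\mathscr{A}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\ff{\mathfrak{f}}
\newcommand\g{\mathfrak{g}}
\newcommand\m{\mathfrak{m}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
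\newcommand\Art{\mathrm{Art}}
\newcommand\DGLA{\mathrm{DGLA}}
\newcommand\CE{\mathrm{CE}}
\newcommand\MC{\mathrm{MC}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Map{\mathrm{Map}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\cross{\mathrm{cr}}
\newcommand\rH{\mathrm{H}}
\newcommand\ch{\widetilde{C}}
\newcommand\op{\mathrm{opp}}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title{Derived deformation theory beyond Schlessinger's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic $0$, Pridham and Lurie identified DGLAs with the functors on Artinian dg algebras which preserve fibre products along surjections. This hypothesis has two parts: preservation of products, and convergence of the Eilenberg--Moore construction. We remove the first, showing that the functors which satisfy only the second are equivalent to Lie algebras in right modules over the commutative operad. As a consequence, we classify the functors which satisfy Schlessinger's condition only for $(n+1)$-cubes, the case $n=1$ being the theorem of Pridham and Lurie. We also classify those which satisfy it only asymptotically, as relative $K$-theory does. Over $\Q$, the answer for each $n$ is a category of finite diagrams of DGLAs.
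\end{abstract}

\tableofcontents

\section*{Introduction}

A derived deformation problem over a field $k$ of characteristic $0$ is described by a functor $F$ from Artinian dg algebras to spaces, with $F(k)$ contractible. The main theorem of \cite{Pri}, proved in $\infty$-categorical form in \cite{DAGX}, says that DGLAs are equivalent to the functors which satisfy Schlessinger's condition
\[
F(A\by_CB)\simeq F(A)\by_{F(C)}F(B)\qquad\text{for $A\to C$ surjective.}
\]
This theorem has since been carried over to other bases (\cite{Hen1}, \cite{Nui}, \cite{GR}), to other operads (\cite{CCN}, \cite{LR}), and to positive and mixed characteristic (\cite{BM}, \cite{BMN}). These extensions all retain Schlessinger's condition. It excludes invariants such as cyclic homology and algebraic $K$-theory, which do not even preserve products. One can force the condition, as Hennion does for $K$-theory in \cite{Hen2}, but that changes the functor. Our purpose is to extend the equivalence so that it describes such functors themselves.

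A homotopy fibre product is the totalisation of a cosimplicial diagram of products. Schlessinger's condition therefore amounts to preservation of products together with the Eilenberg--Moore condition
\begin{equation}\tag{EM}
F(A\by_CB)\simeq \Tot_q F(A\by_k\underbrace{C\by_k\dots\by_kC}_{q}\by_kB).
\end{equation}
Our main result, Theorem \ref{main}, is that \emph{the functors with $F(k)$ contractible which satisfy \textup{(EM)} form an $\infty$-category equivalent to that of $(\mathrm{Lie},\mathrm{Com})$-bimodules}. Such a bimodule $\g$ consists of complexes $\g(S)$ of modules over $\bigotimes_{s\in S}k$, contravariant for surjections of non-empty finite sets, with a Lie bracket $\g(S)\ten\g(S')\to\g(S\sqcup S')$. The associated functor is given by a Maurer--Cartan space. The DGLAs are the bimodules which are constant in $S$.

Section \ref{conditions} introduces (EM) and compares it with higher-order forms of Schlessinger's condition. A functor has degree $\le n$ if it sends $(n+1)$-cubes of fibre products of surjections to cartesian cubes. It is almost polynomial if it sends large cubes to cubes which are cartesian in an arbitrarily large range of degrees. These definitions are modelled on the calculus of functors (\cite{Goo2}, \cite{Goo3}), in the dual form of \cite{McC}. Section \ref{bimodules} defines bimodules and their Maurer--Cartan functors.

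Section \ref{derivatives} studies the derivatives of a functor, and Section \ref{comparison} deduces the main theorem. The essential point is that (EM) makes a functor depend only on its behaviour on highly connected algebras, where Quillen's rational homotopy theory \cite{Qui} supplies the Lie algebra. No finiteness, connectivity or rationality assumption on the values of $F$ is needed. Corollary \ref{base} gives the version over a complete local Noetherian ring of residue characteristic $0$.

In Section \ref{degree}, we show that the functors of degree $\le n$ correspond to the bimodules whose underlying right modules have derived generators only in arities $\le n$, and we identify the almost polynomial functors in the same terms (Theorem \ref{degthm}). For $n=1$, this recovers the theorem of Pridham and Lurie (Corollary \ref{one}). For $k=\Q$, the functors of degree $\le n$ are just reduced diagrams of DGLAs indexed by pointed sets with at most $n$ non-base points (Corollary \ref{gamma}). We prove nothing in positive characteristic, where the case $n=1$ already requires the partition Lie algebras of \cite{BM}.

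Outside deformation theory, the closest earlier work is that of Arone and Ching (\cite{AC1}, \cite{AC2}; see also \cite{BB}). For functors of spaces and spectra, they show that the derivatives form an operadic bimodule, which determines the Taylor tower when certain Tate spectra vanish. Our use of bimodules comes from that work and from \cite{Fre}. The additional content here is that a necessary and sufficient condition on fibre products recovers the functor itself, on all Artinian algebras. Lemma \ref{linlocal} adapts an argument of Heuts and Lurie, based on a theorem of Kuhn, which identifies the endofunctors of $T(n)$-local spectra preserving sifted colimits \cite{Heu}. The reduction to abelian Lie algebras by looping is used in \cite{GR}.

\section{Generalising Schlessinger's condition}\label{conditions}

Fix a field $k$ of characteristic $0$. Complexes are homologically $\mathbb{Z}$-graded, and $V[1]$ is the suspension of $V$. \emph{Unadorned tensor products and symmetric powers are over $\Q$.} We work with $\infty$-categories, writing $\bS$ for spaces, $\cD(R)$ for complexes over a ring $R$, and $\DGLA_k$ for DGLAs over $k$. Reduced rational chains are denoted by $\ch\colon\bS_*\to\cD(\Q)$. The right adjoint $\Omega^\infty$ is modelled by the simplicial set of $0$-cycles in $X\ten\sA_\bullet$, where $\sA_n$ is the algebra of rational polynomial forms on $\Delta^n$.

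A complex is $c$-connective if its homology vanishes below degree $c$. For $0\le c\le\infty$, a space is $c$-connective if it is non-empty with $\pi_i$ trivial for $i<c$, and a map is $c$-connected if all its fibres are $c$-connective. We write $\tau_{\ge c}$ for the $c$-connective cover of a complex or a pointed space. A functor is reduced if it preserves the final object.

\subsection{Artinian algebras}

\begin{definition}
Let $\Art$ be the $\infty$-category of connective augmented commutative dg $k$-algebras $A$ with $\rH_0A$ local and $\rH_*A$ finite-dimensional. Write $\m(A)$ for the augmentation ideal, and $A\by B$ for the product $A\by_kB$ in $\Art$. A map is surjective if it is so on $\rH_0$.

Let $\cV\subset\cD(k)$ consist of the connective complexes with finite-dimensional total homology. Each $V\in\cV$ gives a trivial square-zero extension $k\oplus V\in\Art$. An elementary extension is a base change of $k\to k\oplus k[d]$ for some $d\ge1$.
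\end{definition}

We recall the following facts about Koszul duality.

\begin{proposition}\label{koszul}
Every surjection in $\Art$ is a finite composite of elementary extensions. There is a fully faithful functor $D\colon\Art^{\op}\to\DGLA_k$ such that:
\begin{enumerate}
\item the reduced Chevalley--Eilenberg cochain complex of $DA$ is naturally equivalent to $\m(A)$;
\item $D(k\oplus V)$ is naturally the free DGLA on $V^\vee[-1]$;
\item $D(A\by_CB)\simeq DA\sqcup_{DC}DB$ whenever $A\to C$ is surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite{DAGX}, Lemma 1.1.20, Proposition 1.3.5 and \S\S2.2--2.3. On strictly Artinian algebras, $D$ is the functor $\cL$ of \cite[\S4]{Pri}.
\end{proof}

Put $T(A):=(DA)[1]$. By (2), there are natural equivalences
\begin{equation}\label{tangent}
\Map(A,k\oplus V)\simeq\Omega^\infty(T(A)\ten_kV).
\end{equation}

\subsection{Properties of functors}

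Let $\cF$ be the $\infty$-category of reduced functors $\Art\to\bS$. Since $k$ is a zero object of $\Art$, these take values canonically in pointed spaces.

Given $A\to C\leftarrow B$, the cobar construction is the cosimplicial object $[q]\mapsto A\by C^q\by B$. Its cofaces are formed from the graphs of the two maps and the diagonal of $C$, and its codegeneracies are projections. It is coaugmented by $A\by_CB$.

\begin{definition}
Consider the following conditions on $F\in\cF$, where $A\to C$ ranges over surjections and $B\to C$ over all maps.
\begin{enumerate}
\item[(A1)] The map $F(A\by_CB)\to F(A)\by_{F(C)}F(B)$ is an equivalence.
\item[(EM)] The map $F(A\by_CB)\to\Tot F(A\by C^\bullet\by B)$ is an equivalence.
\item[(EM$_0$)] Condition (EM) holds when $B=k$ and $C=k\oplus V[1]$, for $V\in\cV$.
\end{enumerate}
Functors satisfying (A1) are called formal moduli problems.
\end{definition}

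\begin{lemma}\label{split}
A functor $F\in\cF$ satisfies \textup{(A1)} if and only if it preserves finite products and satisfies \textup{(EM)}.
\end{lemma}
\begin{proof}
Preservation of products is the case $C=k$ of (A1). When it holds, $F(A\by C^\bullet\by B)$ is the cobar construction of $F(A)\to F(C)\leftarrow F(B)$, whose totalisation is the fibre product.
\end{proof}

\begin{definition}
Given surjections $A_i\to B$ for $1\le i\le r$, and $U\subset\{1,\dots,r\}$, let $A_U$ be the fibre product over $B$ of the $A_i$ with $i\in U$. We call this an $r$-cube of surjections. The gap map of $F\in\cF$ on the cube is
\[
F(A_{\{1,\dots,r\}})\longrightarrow\varprojlim_{U\subsetneq\{1,\dots,r\}}F(A_U).
\]
For $n\ge1$, say that $F$ has \emph{degree $\le n$} if its gap maps on $(n+1)$-cubes of surjections are equivalences. Say that $F$ is \emph{almost polynomial} if for every $c$ there exists $r_0$ such that its gap maps on $r$-cubes of surjections are $c$-connected for all $r\ge r_0$.
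\end{definition}

\begin{lemma}\label{polyem}
A functor of degree $\le n$ is almost polynomial, and an almost polynomial functor satisfies \textup{(EM$_0$)}.
\end{lemma}
\begin{proof}
An $(r+1)$-cube of surjections is a map between two $r$-cubes of surjections. Thus a functor of degree $\le n$ has invertible gap maps for all $r>n$.

Now let $X^\bullet=A\by C^\bullet\by B$ be as in (EM$_0$). For $m\ge1$, restrict the coaugmented diagram to the subsets $U\subset[m]$, with $X^\emptyset=A\by_CB$. The coface $\partial^i\colon X^{m-1}\to X^m$ is the pullback of the diagonal $C\to C\by C$ along the $i$th pair of consecutive factors of $X^m$. It is surjective, because $\rH_0C=k$. Moreover $X^U$ is the fibre product over $X^m$ of the cofaces $\partial^i$ with $i\notin U$, so we have an $(m+1)$-cube of surjections.

By \cite[Lemma 1.2.4.17]{HA}, its gap map is $F(A\by_CB)\to\Tot_mF(X^\bullet)$, where $\Tot_m$ denotes the limit over $\Delta_{\le m}$. The connectivity of this map tends to infinity with $m$, so the limit over $m$ is an equivalence.
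\end{proof}

\section{Bimodules}\label{bimodules}

\subsection{Right modules}

For a finite set $S$, put $k_S:=\bigotimes_{s\in S}k$. A surjection $S\to S'$ gives a multiplication map $k_S\to k_{S'}$. We write $r$ for the set $\{1,\dots,r\}$.

\begin{definition}
A \emph{module} $M$ consists of a complex $M(S)$ of $k_S$-modules for each non-empty finite set $S$, and a $k_S$-linear chain map $f^*\colon M(S')\to M(S)$ for each surjection $f\colon S\to S'$, compatible with identities and composition. We call $|S|$ the arity. The tensor product of modules is
\[
(M\ten M')(S):=\bigoplus_{S=U\sqcup U'}M(U)\ten M'(U'),\qquad U,U'\ne\emptyset,
\]
where $f^*$ sends the summand for $(U,U')$ to that for $(f^{-1}U,f^{-1}U')$.
\end{definition}

These are the right modules over the $\Q$-linear operad $\mathrm{Com}$ of non-unital commutative $k$-algebras. The tensor product is symmetric monoidal without unit, and is exact in each variable. Note that $M^{\ten j}$ vanishes in arities less than $j$.

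Define $P_U(S):=\bigoplus_{S\twoheadrightarrow U}k_U$. Writing $\Hom$ for the complex of module maps, we have
\[
\Hom(P_U,M)=M(U),\qquad P_U\ten P_{U'}=P_{U\sqcup U'}.
\]
We give modules the projective model structure, and write $\cM$ for the associated stable $\infty$-category. It is generated by the $P_r$.

For a complex $V$ over $k$, let $\underline V:=V\ten_kP_1$. This is the constant module $S\mapsto V$, and it is cofibrant because $k$ is a field.

\begin{definition}
Let $Q_r\colon\cM\to\cD(\Q)$ be the left derived functor of
\[
M\longmapsto\mathrm{coker}\Big(\bigoplus_{r\twoheadrightarrow s,\ s<r}M(s)\to M(r)\Big).
\]
We call $Q_rM$ the derived generators of $M$ in arity $r$. Let $\cM_n\subset\cM$ consist of the modules with $Q_rM\simeq0$ for all $r>n$.
\end{definition}

\begin{lemma}\label{indec}
The functors $Q_r$ preserve colimits, with $Q_rP_r=k_r[\Sigma_r]$ and $Q_rP_s=0$ for $s\ne r$. If $M$ is acyclic in arities less than $r$, then $Q_rM\simeq M(r)$. Consequently the $Q_r$ jointly detect equivalences.
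\end{lemma}
\begin{proof}
The first statement is immediate from the definition. In the second, $M$ is quasi-isomorphic to its submodule in arities $\ge r$, which has a cofibrant replacement built from the $P_s$ with $s\ge r$. For the last, consider the least arity in which the cone of a map is not acyclic.
\end{proof}

\subsection{Lie algebras in modules}

\begin{definition}
A \emph{bimodule} is a Lie algebra $\g$ for the tensor product of modules. Let $\cB$ be the $\infty$-category of bimodules localised at quasi-isomorphisms, and let $\cB_n\subset\cB$ consist of those whose underlying module lies in $\cM_n$.
\end{definition}

If $L$ is a DGLA over $k$, then its bracket makes $\underline L$ into a bimodule. For a module $M$, we regard $M[-1]$ as a bimodule with zero bracket.

Write $\CE(\g):=\bigoplus_{j\ge1}\Sym^j(\g[1])$ for the reduced Chevalley--Eilenberg coalgebra, formed in modules and equipped with its usual differential. For a cocommutative coalgebra $K$ in modules, write $\cL(K)$ for the cobar construction, which as a graded object is the free Lie algebra on $K[-1]$.

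\begin{lemma}\label{standard}
\begin{enumerate}
\item Bimodules have a model structure in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. The $\infty$-category $\cB$ is that of Lie algebras in $\cM$; its limits and sifted colimits are computed in $\cM$.
\item The functor $\CE$ preserves quasi-isomorphisms, and $\cL\CE(\g)\to\g$ is a quasi-isomorphism. The induced functor $\CE\colon\cB\to\cM$ is left adjoint to $M\mapsto M[-1]$, and it detects equivalences.
\item The loop object $\Omega\g$ in $\cB$ is equivalent to $\g[-1]$ with zero bracket.
\end{enumerate}
\end{lemma}
\begin{proof}
Bimodules are algebras over a coloured operad in rational vector spaces, so (1) is an instance of the transfer and rectification theorems in characteristic $0$ (\cite{Hin}, \cite{PS}).

The first sentence of (2) follows, as for ordinary DGLAs, from exactness of $\ten$ and acyclicity of the Koszul complexes of the Lie operad (\cite{Qui}, \cite{LV}). The filtrations by tensor length used in that argument are here finite in each arity. The same argument shows that $\CE(\g)\to(\g/[\g,\g])[1]$ is a quasi-isomorphism for $\g$ cofibrant, giving the adjunction. The quotient of $\CE(\g)(S)$ by $\g(S)[1]$ involves only arities less than $|S|$, so induction on the arity shows that $\CE$ detects equivalences.

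For (3), $\Omega\g$ is the tensor product of $\g$ with the ideal of forms in $\sA_1$ vanishing on $\partial\Delta^1$. This contains $\g\ten\Q\,dt$ as a quasi-isomorphic abelian subalgebra.
\end{proof}

\subsection{The Maurer--Cartan functor}

\begin{definition}
Define $\Psi\colon\cB\to\cF$ by
\[
\Psi(\g)(A):=\Map_{\cB}(\underline{DA},\g).
\]
It has a left adjoint $\Phi$, obtained by extending $\Map(A,-)\mapsto\underline{DA}$ by colimits.
\end{definition}

To make this explicit, put $K(\fa):=\CE(\underline\fa)$ for a DGLA $\fa$ over $k$. As a graded module,
\begin{equation}\label{Kformula}
K(\fa)=\bigoplus_{j\ge1}\big(\fa[1]^{\ten j}\ten_{k_j}P_j\big)_{\Sigma_j}.
\end{equation}
The increasing filtration by $j$ has cofibrant quotients, and the comultiplication strictly lowers $j$ in each factor. Thus $K(\fa)$ is a cofibrant module, and $\cL K(\fa)$ is a cofibrant replacement of $\underline\fa$. Using the simplicial resolution $\g\ten\sA_\bullet$, we obtain
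\begin{equation}\label{MC}
\Psi(\g)(A)\simeq\MC\big(\Hom(K(DA),\g\ten\sA_\bullet)\big).
\end{equation}
Here $\MC$ denotes the solutions of $d\omega+\frac12[\omega,\omega]=0$ for the convolution bracket, and
\begin{equation}\label{conv}
\Hom(K(\fa),M)=\prod_{j\ge1}\Hom_{k_j}\big(\fa[1]^{\ten j},M(j)\big)^{\Sigma_j}
\end{equation}
as a graded vector space.

\begin{definition}
Let $\cH$ be the $\infty$-category of reduced functors $\Art\to\cD(\Q)$. Define $G\colon\cM\to\cH$ and its left adjoint $\phi$ by
\[
G(M)(A):=\Hom(K(DA),M),\qquad\phi(H):=\int^{A\in\Art}H(A)\ten K(DA).
\]
The comultiplication of $K(DA)$ gives an associative and commutative product
\[
\mu\colon G(M)\ten G(M')\to G(M\ten M').
\]
\end{definition}

By Lemma \ref{standard}, $\Psi(M[-1])\simeq\Omega^\infty G(M)$. Hence
\begin{equation}\label{adjoints}
\CE\circ\Phi\simeq\phi\circ\ch,\qquad\Omega\Psi(\g)\simeq\Omega^\infty G(\g).
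\end{equation}

\begin{lemma}\label{psiem}
For every bimodule $\g$, the functor $\Psi(\g)$ satisfies \textup{(EM)}.
\end{lemma}
\begin{proof}
By Proposition \ref{koszul}(3), $D$ takes the cobar construction to the bar construction $DA\sqcup(DC)^{\sqcup\bullet}\sqcup DB$. Its geometric realisation is $DA\sqcup_{DC}DB\simeq D(A\by_CB)$. Realisations in both $\DGLA_k$ and $\cB$ are computed on underlying complexes, so $\fa\mapsto\underline\fa$ preserves them. Now apply $\Map_{\cB}(-,\g)$.
\end{proof}

\section{Derivatives}\label{derivatives}

\subsection{Cross effects}

We restrict functors on $\Art$ to $\cV$ along $V\mapsto k\oplus V$. For a reduced functor $H\colon\cV\to\cD(\Q)$, let $\cross_rH(V_1,\dots,V_r)$ be the total cofibre of the cube $U\mapsto H(\bigoplus_{i\in U}V_i)$. It is reduced in each variable, and there is the usual decomposition
\[
H(V_1\oplus\dots\oplus V_r)\simeq\bigoplus_{\emptyset\ne U\subset r}\cross_{|U|}H\big((V_i)_{i\in U}\big).
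\]
The square defining $V[1]$ gives an assembly map $H(V)[1]\to H(V[1])$.

\begin{definition}
Using the assembly maps in each variable, define
\[
\partial_rH:=\varinjlim_N\ \cross_rH(k[N],\dots,k[N])[-rN].
\]
A map is a \emph{$\partial$-equivalence} if it induces an equivalence on $\partial_r$ for every $r\ge1$.
\end{definition}

These are the derivatives of \cite{Goo3}. The functors $\partial_r$ preserve colimits.

\begin{lemma}\label{coend}
For $H\in\cH$, there are natural equivalences
\[
Q_r\phi(H)\simeq\int^{A\in\Art}H(A)\ten T(A)^{\ten r}\simeq\partial_rH.
\]
The term $N=0$ of $\partial_rH$ maps to the coend by $h\mapsto h\ten x_1\ten\dots\ten x_r$, where $x_i\in\rH_0T(k\oplus k^r)$ is the class of the $i$th projection. Likewise $\partial_rH\simeq\int^{W\in\cV}H(W)\ten(W^\vee)^{\ten r}$ for every reduced functor $H$ on $\cV$.
\end{lemma}
\begin{proof}
By \eqref{Kformula}, $Q_rK(\fa)\simeq\fa[1]^{\ten r}$, which gives the first equivalence. A rational spectrum is the colimit of the desuspended chains on its spaces, so \eqref{tangent} gives
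\[
T(A)\simeq\varinjlim_N\ \ch\,\Map(A,k\oplus k[N])[-N].
\]
By the K\"unneth formula, the $r$th tensor power of $\ch\,\Map(A,k\oplus k[N])$ is the total cofibre of the cube $U\mapsto\ch\,\Map(A,k\oplus k[N]^U)$. By Yoneda's lemma, the coend of $H$ with this cube is the cube $U\mapsto H(k\oplus k[N]^U)$. This gives the second equivalence and the description for $N=0$. The same calculation applies in $\cV$, where $\Map(W,k[N])\simeq\Omega^\infty(W^\vee[N])$.
\end{proof}

\begin{corollary}\label{invert}
A map $f$ in $\cH$ is inverted by $\phi$ if and only if it is a $\partial$-equivalence. A map $f$ in $\cF$ is inverted by $\Phi$ if and only if $\ch f$ is a $\partial$-equivalence.
\end{corollary}
\begin{proof}
Combine Lemmas \ref{indec}, \ref{standard}(2) and \ref{coend} with \eqref{adjoints}.
\end{proof}

\begin{lemma}\label{rules}
\begin{enumerate}
\item There are natural equivalences
\[
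\partial_r(H\ten H')\simeq\bigoplus_{r=U\sqcup U'}\partial_{|U|}H\ten\partial_{|U'|}H',\qquad U,U'\neq\emptyset.
\]
In particular, tensor products and symmetric powers preserve $\partial$-equivalences.
\item Suppose that $H(V)=\prod_{s\ge1}(R_s\ten_{k_s}V^{\ten s})^{\Sigma_s}$, for arbitrary complexes $R_s$ of $k_s\rtimes\Sigma_s$-modules. Then the multilinear factor $R_r$ of $\cross_rH(k,\dots,k)$ maps to $\partial_rH$ by an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
If $J(V,V')$ is reduced in both variables, then the assembly map of $V\mapsto J(V,V)$ factors as
\[
J(V,V)[1]\to J(V,V)[2]\to J(V[1],V[1]).
\]
The first map is induced by the diagonal $S^1\to S^1\wedge S^1$, so it is null. The assembly map of any retract of this functor is then null as well.

For (1), $\cross_r(H\ten H')$ is the sum of $\cross_{|U|}H\ten\cross_{|U'|}H'$ over pairs with $U\cup U'=r$. If $U\cap U'\ne\emptyset$, some variable is repeated, so the transition maps on that summand are null. The other summands give the formula.

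For (2), we have
\begin{equation}\label{crseries}
\cross_rH(V_1,\dots,V_r)=\prod_{s_1,\dots,s_r\ge1}\Big(R_s\ten_{k_s}\bigotimes_iV_i^{\ten s_i}\Big)^{\Sigma_{s_1}\by\dots\by\Sigma_{s_r}},\qquad s=\sum_is_i.
\end{equation}
Each transition map is a product of maps between these factors. It is an equivalence on the factor with all $s_i=1$. It is null on every other factor, and hence on their product.
\end{proof}

\subsection{The linear comparison}

\begin{proposition}\label{linear}
\begin{enumerate}
\item For each module $M$ there are complexes $R_sM$ of $k_s\rtimes\Sigma_s$-modules, equivalent as complexes to $Q_sM$, such that naturally in $V\in\cV$,
\[
G(M)(k\oplus V)\simeq\prod_{s\ge1}\big(R_sM\ten_{k_s}V^{\ten s}\big)^{\Sigma_s}.
\]
\item The maps $\bigoplus_iG(M_i)\to G(\bigoplus_iM_i)$ and $\mu\colon G(M)\ten G(M')\to G(M\ten M')$ are $\partial$-equivalences.
\item The functor $G$ is fully faithful.
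\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ff_s$ be the free DGLA over $k$ on cycles $x_1,\dots,x_s$ of degree $-1$. Let $K_s\subset K(\ff_s)$ be the part in which each $x_i$ occurs exactly once. It is a finite complex of finite sums of the modules $P_j$, on which $k_s\rtimes\Sigma_s$ acts by scaling and permuting the $x_i$. If $\ff$ is free on $V^\vee[-1]$, then grading by the number of generators gives
\[
K(\ff)=\bigoplus_s\big(K_s\ten_{k_s}(V^\vee)^{\ten s}\big)_{\Sigma_s}.
\]
The formula in (1) follows, with $R_sM:=\Hom(K_s,M)$. Lemma \ref{rules}(2) gives $\partial_rG(M)\simeq R_rM$. Since $R_r$ preserves sums, the first assertion of (2) holds, and $\phi G$ preserves colimits.

Next we compute $G(P_s)$. Let $C$ be the ordinary reduced Chevalley--Eilenberg chain complex of $DA$ over $k$. In \eqref{conv} with $M=P_s$, group the $j$ tensor factors according to the fibres of a surjection $j\to s$. This gives
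\[
G(P_s)(A)=\Hom_{k_s}(C^{\ten s},k_s),
\]
and the iterate of $\mu$ is the canonical map from $\Hom_k(C,k)^{\ten s}$. By Proposition \ref{koszul}(1), $C$ is $k$-linearly homotopy equivalent to a finite-dimensional complex. Therefore $\mu$ gives equivalences
\begin{equation}\label{powers}
\m(A)^{\ten s}\simeq G(P_1)(A)^{\ten s}\simeq G(P_s)(A).
\end{equation}
In particular, $\mu$ is an equivalence for $M=P_r$ and $M'=P_s$. By Lemma \ref{rules}(1), the derivatives of its source and target preserve colimits in $M$ and in $M'$. This proves (2).

For (3), it suffices to show that the counit $\phi G(P_s)\to P_s$ is an equivalence. After applying $Q_r$, it becomes a map $\partial_r(\m^{\ten s})\to Q_rP_s$. Both sides vanish unless $r=s$.

For $r=s$, take $A=k\oplus k^r$, so that $DA=\ff_r$, and let $\epsilon_i\in G(P_1)(A)$ be the cocycle dual to $x_i$. By Lemma \ref{rules}(2), $\partial_r(\m^{\ten r})$ is identified with the $k_r$-span of the elements $\epsilon_{\sigma1}\ten\dots\ten\epsilon_{\sigma r}$, for $\sigma\in\Sigma_r$. By Lemma \ref{coend}, the counit evaluates these on $x_1\ten\dots\ten x_r$. This maps the summand indexed by $\sigma$ isomorphically to the corresponding summand of $Q_rP_r=k_r[\Sigma_r]$, proving (3).

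Finally, $R_rM\simeq\partial_rG(M)\simeq Q_r\phi G(M)\simeq Q_rM$, which completes (1).
\end{proof}

\subsection{Highly connected algebras}

Throughout this subsection, functors are reduced, with source $\cV$ and target $\bS_*$ or $\cD(\Q)$.

\begin{definition}
A natural transformation is an \emph{eventual equivalence} if, for some $N$, it is an equivalence on all $N$-connective objects. It is an \emph{ind-eventual equivalence} if it is a filtered colimit of eventual equivalences.

For $F\colon\cV\to\bS_*$, put $EF(V):=\Tot F(V[1]^\bullet)$, using the cobar construction of $0\to V[1]\leftarrow0$. Call $F$ \emph{local} if the coaugmentation $F\to EF$ is an equivalence. Call a map $f$ a \emph{local equivalence} if $\Map(f,Z)$ is an equivalence for all local $Z$.
\end{definition}

A functor satisfying (EM$_0$) has local restriction to $\cV$. Local equivalences are closed under colimits and have the two-out-of-three property, and a local equivalence between local functors is an equivalence. The functors $\ch$ and $\Omega^\infty$ commute with filtered colimits, so they preserve ind-eventual equivalences.

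\begin{lemma}\label{eventual}
Ind-eventual equivalences of $\cD(\Q)$-valued functors are $\partial$-equivalences, and those of $\bS_*$-valued functors are local equivalences.
\end{lemma}
\begin{proof}
It suffices to treat eventual equivalences, and the first statement is then clear from the definition of $\partial_r$. For the second, suppose that $f$ is an equivalence on $N$-connective objects. Then $Ef$ is an equivalence on $(N-1)$-connective objects, so $E^Nf$ is an equivalence. If $Z$ is local, then the composite
\[
\Map(F,Z)\to\Map(E^NF,E^NZ)\to\Map(F,E^NZ)
\]
is an equivalence, naturally in $F$. Thus $\Map(f,Z)$ is a retract of the equivalence $\Map(E^Nf,E^NZ)$.
\end{proof}

\begin{lemma}\label{covers}
For any $F\colon\cV\to\bS_*$, the maps $\tau_{\ge1}F\to F$ and $\tau_{\ge2}F\to F$, and the rationalisation $\tau_{\ge2}F\to(\tau_{\ge2}F)_\Q$, are ind-eventual equivalences.
\end{lemma}
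\begin{proof}
The functors $h_W:=\Omega^\infty\Hom_k(W,-)$, for $W\in\cV$, are compact generators of the $\infty$-category of reduced functors to $\bS_*$. So $F$ is a filtered colimit of functors built from them by finite colimits. Covers and rationalisation commute with filtered colimits, so we may assume that $F$ is built in this way.

For $V$ sufficiently connective, $h_W(V)$ is simply connected with rational reduced integral homology. Such spaces are closed under colimits in $\bS_*$. Thus $F(V)$ is a simply connected rational space for all sufficiently connective $V$, and the three maps are eventual equivalences.
\end{proof}

For a rational complex $X$, the formula $x\mapsto(x^j/j!)_{j\ge1}$ on $0$-cycles of $X\ten\sA_\bullet$ defines a natural pointed map $\Omega^\infty X\to\prod_j\Omega^\infty\Sym^jX$. We thus have natural maps
\begin{equation}\label{exp}
\ch\,\Omega^\infty X\xrightarrow{\ \exp\ }\prod_{j\ge1}\Sym^jX\longleftarrow\bigoplus_{j\ge1}\Sym^jX.
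\end{equation}
Both are equivalences when $X$ is $1$-connective. For the second this holds by degree. For the first, when $X$ is finite-dimensional, it is dual to the fact that $\Sym(X^\vee)$ is a Sullivan model of its realisation \cite{Sul}. The general case follows by filtered colimits.

\begin{lemma}\label{linlocal}
If $H\to H'$ is a $\partial$-equivalence, then $\Omega^\infty H\to\Omega^\infty H'$ is a local equivalence.
\end{lemma}
\begin{proof}
Denote the three functors of $X$ in \eqref{exp} by $\theta_1,\theta_2,\theta_3$, and put
\[
\Theta_i(H)(V):=\int^{W\in\cV}H(W)\ten\theta_i(\Hom_k(W,V)).
\]
Each $\Theta_i$ preserves colimits, and $\Theta_1$ is the identity by Yoneda's lemma. This gives natural maps
\[
H\to\Theta_2(H)\leftarrow\Theta_3(H).
\]
For $H=\ch h_W$, these are the maps \eqref{exp} with $X=\Hom_k(W,V)$, so they are eventual equivalences. The same then holds for finite complexes of such functors. Every $H$ is a filtered colimit of these finite complexes, so both maps are always ind-eventual equivalences.

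For fixed $V$, the functor $W\mapsto\Sym^j\Hom_k(W,V)$ is a retract of a finite sum of shifts of $(W^\vee)^{\ten j}$. Lemma \ref{coend} therefore shows that $\Theta_3$ takes $\partial$-equivalences to equivalences. Now apply $\Omega^\infty$ and Lemma \ref{eventual}.
\end{proof}

\section{Comparison with bimodules}\label{comparison}

\begin{proposition}\label{faithful}
The functor $\Psi\colon\cB\to\cF$ is fully faithful.
\end{proposition}
\begin{proof}
We must show that the counit $\Phi\Psi(\g)\to\g$ is an equivalence.

First take $\g=M[-1]$ abelian, so that $\CE(\g)=\bigoplus_j\Sym^jM=\prod_j\Sym^jM$, and put $H:=G(M)$. By \eqref{adjoints}, the image of the counit under $\CE$ is adjoint to a map
\[
e\colon\ch\,\Omega^\infty H\to G(\CE(\g)),
\]
which comes from the effect of $\CE$ on the mapping spaces $\Map(\underline{DA},\g)$. Since $G$ is fully faithful and $\CE$ detects equivalences, it suffices to show that $e$ is a $\partial$-equivalence.

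In the model \eqref{MC}, an $n$-simplex of $\Psi(\g)(A)$ is a chain map $x\colon K(DA)\to M\ten\sA_n$. The associated map of coalgebras is $\sum_{j\ge1}x^j/j!$, with powers taken for the convolution product. So the $j$th component of $e$ is the $j$th component of \eqref{exp}, followed by $\mu\colon\Sym^jH\to G(\Sym^jM)$. The composite of $e$ with $\ch\,\Omega^\infty\tau_{\ge1}H\to\ch\,\Omega^\infty H$ is therefore
\[
\ch\,\Omega^\infty\tau_{\ge1}H\simeq\bigoplus_j\Sym^j\tau_{\ge1}H\to\bigoplus_j\Sym^jH\to\bigoplus_jG(\Sym^jM)\to G\Big(\bigoplus_j\Sym^jM\Big).
\]
The cofibre of $\tau_{\ge1}H\to H$ has homology only in degrees $\le0$, so its derivatives vanish. Hence the first arrow is a $\partial$-equivalence by Lemma \ref{rules}(1). So are the other two, by Proposition \ref{linear}(2). The map $\ch\,\Omega^\infty\tau_{\ge1}H\to\ch\,\Omega^\infty H$ is a $\partial$-equivalence by Lemmas \ref{eventual} and \ref{covers}. Thus $e$ is one too.

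For general $\g$, let $\g_\bullet$ be the \v Cech nerve of $0\to\g$. Its terms $(\Omega\g)^q$ are abelian by Lemma \ref{standard}(3). Its realisation is $\g$, because both the nerve and its realisation are computed in the stable $\infty$-category $\cM$. Since $\Psi$ preserves limits, $\Psi(\g_\bullet)$ is the \v Cech nerve of the base point of $\Psi(\g)$, with realisation $\tau_{\ge1}\Psi(\g)$. By Lemmas \ref{eventual} and \ref{covers} and Corollary \ref{invert}, $\Phi$ inverts $\tau_{\ge1}\Psi(\g)\to\Psi(\g)$. Hence the counit is the equivalence
\[
\Phi\Psi(\g)\simeq|\Phi\Psi(\g_\bullet)|\simeq|\g_\bullet|\simeq\g.\qedhere
\]
\end{proof}

The next result replaces the fact that the tangent complex detects equivalences of formal moduli problems.

\begin{proposition}\label{detect}
Let $f\colon F\to F'$ be a map in $\cF$ between functors satisfying \textup{(EM$_0$)}. If $\Phi(f)$ is an equivalence, then so is $f$.
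\end{proposition}
\begin{proof}
We use Quillen's equivalence $\lambda$ from simply connected rational pointed spaces to $1$-connective DGLAs over $\Q$ \cite{Qui}. It satisfies
\[
\Omega^2X\simeq\Omega^\infty(\lambda X[-1]),\qquad\ch X\simeq\CE(\lambda X),
\]
naturally in $X$. The first formula holds because $\lambda S^2_\Q$ is free on a generator of degree $1$, and the second because both sides are the stabilisation functor.

Restrict to $\cV$, and put $X:=(\tau_{\ge2}F)_\Q$ and $X':=(\tau_{\ge2}F')_\Q$. By Corollary \ref{invert} and Lemmas \ref{eventual} and \ref{covers}, the map $\CE(\lambda X)\to\CE(\lambda X')$ is a $\partial$-equivalence.

We claim that $\lambda X\to\lambda X'$ is a $\partial$-equivalence. Suppose that it is an equivalence on $\partial_s$ for all $s<r$. The complex $\CE(\lambda X)$ has a natural exhaustive increasing filtration with quotients $\Sym^j(\lambda X[1])$, for $j\ge1$. By Lemma \ref{rules}(1), we have an equivalence on $\partial_r$ of each quotient with $j\ge2$. We therefore have one for $j=1$ as well, and the claim follows by induction.

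By Lemma \ref{linlocal}, the maps $(\Omega^2X)^q\to(\Omega^2X')^q$ are local equivalences for all $q$. Taking the \v Cech nerve of the base point twice expresses a simply connected space $X$ naturally as the colimit of a bisimplicial space with terms $(\Omega^2X)^{pq}$. So $X\to X'$ is a local equivalence. By Lemmas \ref{eventual} and \ref{covers}, the restriction of $f$ to $\cV$ is a local equivalence. Its source and target are local, so it is an equivalence.

Finally, call $A\in\Art$ good if $f$ is an equivalence on $A\by(k\oplus V)$ for all $V\in\cV$. We have shown that $k$ is good. Suppose that $B$ is good and that $A=B\by_{k\oplus k[d]}k$ is an elementary extension. Condition (EM$_0$) gives
\[
F(A\by(k\oplus V))\simeq\Tot F\big(B\by(k\oplus V\oplus k[d]^\bullet)\big),
\]
and likewise for $F'$, so $A$ is good. By Proposition \ref{koszul}, every algebra is good. Taking $V=0$ completes the proof.
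\end{proof}

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $0$. For a functor $F\colon\Art\to\bS$ with $F(k)$ contractible, the following are equivalent:
\begin{enumerate}
\item $F$ satisfies \textup{(EM)};
\item $F$ satisfies \textup{(EM$_0$)};
\item $F\simeq\Psi(\g)$ for some bimodule $\g$.
\end{enumerate}
The functor $\Psi$ is an equivalence from $\cB$ to the $\infty$-category of such functors. For arbitrary $F\in\cF$, the unit $F\to\Psi\Phi(F)$ is the universal map to a functor of this kind.
\end{theorem}
\begin{proof}
Lemma \ref{psiem} shows that (3) implies (1), and (1) clearly implies (2). Suppose that (2) holds. By Proposition \ref{faithful}, $\Phi$ inverts the unit $F\to\Psi\Phi(F)$. Both its source and its target satisfy (EM$_0$), so it is an equivalence by Proposition \ref{detect}. This gives (3), and the remaining statements follow from Proposition \ref{faithful}.
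\end{proof}

Now let $\Lambda$ be a complete local Noetherian ring with residue field $k$, and choose a coefficient field $k\subset\Lambda$. Write $\Art_\Lambda$ for the $\infty$-category of Artinian connective dg $\Lambda$-algebras with residue field $k$. Condition (EM) makes sense on $\Art_\Lambda$, with products still taken over $k$.

\begin{corollary}\label{base}
Let $X\in\cF$ be the functor of augmented $k$-algebra maps from $\Lambda$. Then the reduced functors $\Art_\Lambda\to\bS$ satisfying \textup{(EM)} form an $\infty$-category equivalent to $\cB_{/\Phi(X)}$.
\end{corollary}
\begin{proof}
The forgetful functor $\Art_\Lambda\to\Art$ is the left fibration classified by $X$. So reduced functors $F$ on $\Art_\Lambda$ correspond to maps $\widetilde F\to X$ in $\cF$, with $F$ giving the fibres. As $X$ satisfies (A1), the spaces $X(A\by_CB)$ and $\Tot X(A\by C^\bullet\by B)$ are both equivalent to the space of lifts of $A\to C\leftarrow B$ to $\Art_\Lambda$. Taking fibres over this space shows that $\widetilde F$ satisfies (EM) if and only if $F$ does. Now apply Theorem \ref{main}.
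\end{proof}

\section{Functors of finite degree}\label{degree}

\subsection{Degree and generators}

\begin{proposition}\label{gap}
Let $r\ge1$ and $0\le c\le\infty$. If $Q_s\g$ is $c$-connective for all $s\ge r$, then the gap maps of $\Psi(\g)$ on $r$-cubes of surjections are $(c+1)$-connected.
\end{proposition}
\begin{proof}
Suppose that $A_1\to B$ factors as a composite of surjections $A_1\to A_1'\to B$. The cube is then pasted from two others: that of $A_1',A_2,\dots,A_r$ over $B$, and that of $A_1,A_1'\by_BA_2,\dots,A_1'\by_BA_r$ over $A_1'$. Its gap map is the gap map of the second, followed by a base change of that of the first. By Proposition \ref{koszul} and induction, we may therefore assume that each $A_i\to B$ is elementary.

By Proposition \ref{koszul}, $DB$ has a model $\fb$ obtained by successively adjoining finitely many free generators of negative degree, each with differential in the subalgebra generated by its predecessors. The cube $DA_U$ is then modelled by the DGLAs $\fa_U$ obtained from $\fb$ by freely adjoining generators $y_i$ of negative degree for $i\in U$, with $dy_i\in\fb$. Give the generators positive integer weights, increasing fast enough that the differential strictly lowers weight. Let $\ff_U$ be the free Lie algebra on the same generators with zero differential. Thus
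\[
\ff_U\simeq D\Big(k\oplus V_0\oplus\bigoplus_{i\in U}V_i\Big)\qquad\text{for some }V_0,\dots,V_r\in\cV.
\]

The elements of weight $\le p$ form a subcoalgebra $K^{\le p}_U$ of $K(\fa_U)$. The quotient $K^p_U:=K^{\le p}_U/K_U^{\le p-1}$ is the weight $p$ summand of $K(\ff_U)$, so it is cofibrant. The comultiplication strictly lowers weight in each factor. Hence $\cL(K_U^{\le p})$ is obtained from $\cL(K_U^{\le p-1})$ by freely attaching a cone along a chain map from $K^p_U[-2]$, strictly naturally in $U$. Put
\[
Y_p(U):=\Map_{\cB}(\cL(K_U^{\le p}),\g),\qquad N_p(U):=\Hom(K^p_U,\g).
\]
Then $Y_0=*$ and $\Psi(\g)(A_U)\simeq\varprojlim_pY_p(U)$, and we have fibre sequences of cubes
\begin{equation}\label{tower}
Y_p\to Y_{p-1}\to\Omega^\infty(N_p[2]).
\end{equation}

The product $\prod_pN_p$ is the cube $U\mapsto G(\g)(k\oplus V_0\oplus\bigoplus_{i\in U}V_i)$. Expand it by Proposition \ref{linear}(1). Its total fibre is the product of the terms involving each of $V_1,\dots,V_r$. These terms all have $s\ge r$, so they are $c$-connective. Thus the total fibre $N_p'$ of each $N_p$ is $c$-connective.

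Fix a point in the target of the gap map of $\Psi(\g)$, and let $Z_p$ be the fibre of the gap map of $Y_p$ over its image. By \eqref{tower}, $Z_p$ is the fibre of a map $Z_{p-1}\to\Omega^\infty(N_p'[2])$ with $(c+2)$-connective target. So each map $Z_p\to Z_{p-1}$ is $(c+1)$-connected. Since $Z_0=*$, the limit $\varprojlim_pZ_p$ is $(c+1)$-connective. This limit is the fibre of the gap map of $\Psi(\g)$.
\end{proof}

\begin{theorem}\label{degthm}
For each $n\ge1$, the functor $\Psi$ restricts to an equivalence between $\cB_n$ and the $\infty$-category of functors of degree $\le n$. It also restricts to an equivalence between the bimodules $\g$ for which the connectivity of $Q_r\g$ tends to infinity with $r$, and the almost polynomial functors.
\end{theorem}
\begin{proof}
Proposition \ref{gap} shows that $\Psi$ takes each class of bimodules into the stated class of functors. By Lemma \ref{polyem} and Theorem \ref{main}, every functor in either class has the form $\Psi(\g)$.

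It remains to bound $Q_r\g$. Suppose that the gap maps of $\Psi(\g)$ on $r$-cubes are $c$-connected, where $2\le c\le\infty$. Take $B=k$ and $A_i=k\oplus V_i$, with $V_1=k[N]$ and $V_i=k$ for $i>1$. By \eqref{adjoints}, the loop space of the fibre of the gap map over the base point is $\Omega^\infty\cross_rG(\g)(V_1,\dots,V_r)$. By \eqref{crseries} and Proposition \ref{linear}(1), this has $\Omega^\infty(Q_r\g[N])$ as a retract. Thus $\rH_{i-N}Q_r\g=0$ for all $N\ge0$ and $0\le i\le c-2$, which says that $Q_r\g$ is $(c-1)$-connective. Both statements follow.
\end{proof}

\subsection{Diagrams of DGLAs}

\begin{lemma}\label{thick}
The thick subcategory of $\cM$ generated by the modules $N\ten_{k_r}P_r$, for $r\le n$ and $N\in\cD(k_r)$, is $\cM_n$. The objects of $\cM_1$ are the constant modules.
\end{lemma}
\begin{proof}
The functor $N\mapsto N\ten_{k_r}P_r$ is exact and preserves colimits, so its values have derived generators only in arity $r$. Conversely, suppose that $M\in\cM_n$ is acyclic in arities less than $r\le n$. The map $(M(r)\ten_{k_r}P_r)_{\Sigma_r}\to M$ is an equivalence in arities $\le r$, and its source is a retract of $M(r)\ten_{k_r}P_r$. Replace $M$ by the cone and repeat. After at most $n$ steps we reach an object of $\cM_n$ acyclic in arities $\le n$, which is zero by Lemma \ref{indec}. For $n=1$, this shows that $M\simeq\underline{M(1)}$.
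\end{proof}

We will twice use the following formal observation. Suppose that $\rho\colon\cM\to\mathcal N$ is a $\Q$-linear symmetric monoidal functor whose right adjoint is fully faithful with image $\cM_n$. The adjunction lifts to Lie algebras, with unit and counit computed on underlying objects. It therefore identifies Lie algebras in $\mathcal N$ with $\cB_n$.

\begin{corollary}[\cite{Pri}, \cite{DAGX}]\label{one}
The functor $L\mapsto\underline L$ is an equivalence $\DGLA_k\to\cB_1$. Hence $L\mapsto\Map(D(-),L)$ is an equivalence from $\DGLA_k$ to formal moduli problems.
\end{corollary}
\begin{proof}
The lax symmetric monoidal functor $V\mapsto\underline V$ from $(\cD(k),\ten_k)$ to $\cM$ has a left adjoint $\rho$, with $\rho(P_r)=k$. The oplax structure maps of $\rho$ are equivalences on the $P_r$, so $\rho$ is symmetric monoidal. Also $\rho(V\ten_kP_1)\simeq V$, so the observation and Lemma \ref{thick} give the first statement.

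A functor of degree $\le1$ preserves products, and satisfies (EM) by Lemma \ref{polyem} and Theorem \ref{main}. So these functors are exactly the formal moduli problems, by Lemma \ref{split}. Now apply Theorem \ref{degthm}.
\end{proof}

\begin{definition}
Let $\Gamma_n$ be the category of pointed sets with at most $n$ non-base points. For a pointed finite set $X$, let $O(X)$ be the non-unital algebra of functions $X\to\Q$ vanishing at the base point.
\end{definition}

\begin{corollary}\label{gamma}
For $k=\Q$, the $\infty$-category of functors of degree $\le n$ is equivalent to that of reduced functors $\Gamma_n^{\op}\to\DGLA_\Q$.
\end{corollary}
\begin{proof}
Let $\mathcal N$ be the $\infty$-category of reduced functors $\Gamma_n^{\op}\to\cD(\Q)$, with the pointwise tensor product. When $k=\Q$, modules are presheaves on the category of surjections, and their tensor product is Day convolution for disjoint union. Hence
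\[
\rho(M)(X):=\int^SM(S)\ten O(X)^{\ten S}
\]
defines a colimit-preserving symmetric monoidal functor $\rho\colon\cM\to\mathcal N$, with $\rho(P_S)=O^{\ten S}$. We show that its right adjoint $\rho_*$ is fully faithful with image $\cM_n$.

For $r\le n$, let $J_r$ be right adjoint to evaluation at the pointed set $r_+$. Thus $J_r(N)(X)=N\ten O(X^r)$. The functor $\rho_*J_r$ is right adjoint to $M\mapsto\rho(M)(r_+)$, so
\[
\rho_*J_r(N)(S)=\Hom\big((\Q^r)^{\ten S},N\big)=\bigoplus_{S\to r}N.
\]
Sorting maps $S\to r$ by their images gives $\rho_*J_r(N)=\bigoplus_{\emptyset\ne U\subset r}N\ten P_U$. The counit on $J_r(N)$ is then the natural isomorphism
\[
\bigoplus_{\emptyset\ne U\subset r}N\ten O(X)^{\ten U}\cong N\ten O(X^r),
\]
since both maps are adjoint to evaluation at the point $(1,\dots,r)$ of $(r_+)^r$.

By \cite{Pir}, reduced diagrams of vector spaces on $\Gamma_n^{\op}$ are equivalent to presheaves on the category of surjections between the sets $1,\dots,n$. The rational algebra of that category is finite-dimensional and triangular, with semisimple diagonal blocks $\Q[\Sigma_r]$. It therefore has finite global dimension, so every object of $\mathcal N$ is a finite extension of graded injectives with zero differential. These are retracts of finite sums of objects $J_r(N)$. Thus the $J_r(N)$ generate $\mathcal N$ as a thick subcategory.

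It follows that the counit is always an equivalence. The image of $\rho_*$ is the thick subcategory generated by the $N\ten P_r$ with $r\le n$, which is $\cM_n$ by Lemma \ref{thick}. Now apply the observation above and Theorem \ref{degthm}.
\end{proof}

\subsection{Examples}

\begin{example}
By \eqref{powers}, the abelian bimodule $P_n[-1]$ governs the functor $A\mapsto\Omega^\infty(\m(A)^{\ten n})$. It lies in $\cB_n$ but not in $\cB_{n-1}$, so the classes in Theorem \ref{degthm} are strictly increasing. The abelian bimodule $\bigoplus_nP_n[-1]$ gives a functor which satisfies (EM) without being almost polynomial.
\end{example}

\begin{example}
For an associative $k$-algebra $R$, let $F(A)$ be the infinite loop space of the rationalised fibre of the map of algebraic $K$-theory spectra induced by $R\ten_kA\to R$. By Goodwillie's theorem \cite{Goo1}, this fibre is the suspension of relative cyclic homology over $\Q$. For $R=k=\Q$ and $V$ in degree $0$, we have $\pi_2F(\Q\oplus V)=\Lambda^2V$. So in general $F$ does not preserve products, and no DGLA governs it.

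However, $F$ is almost polynomial. Connes' complex has an exhaustive filtration whose $q$th quotient is a retract of $(R\ten_kA)^{\ten(q+1)}[q]$. Take an $r$-cube of surjections $A_i\to B$ with fibres $I_i$. The total fibre of the $(q+1)$st tensor power has a finite filtration by tensor products of $q+1$ of the connective complexes $R\ten_kB$ and $R\ten_kI_i$, in which every $I_i$ occurs. It is therefore connective, and it is zero unless $q\ge r-1$. Hence the gap maps of $F$ on $r$-cubes are $r$-connected.

By Theorem \ref{degthm}, $F$ is the Maurer--Cartan functor of an essentially unique bimodule $\g$. The formal moduli problem obtained by forcing (A1), as in \cite{Hen2}, corresponds to the DGLA $\rho(\g)$, for $\rho$ as in the proof of Corollary \ref{one}.

Since (EM) is preserved by limits, Theorem \ref{main} also applies to fibre products of such functors with formal moduli problems. One example is the functor of deformations of a finitely generated projective $R$-module, together with a trivialisation of the associated class in rational relative $K$-theory.
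\end{example}

\end{document}
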